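\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\SigPH}[1]{\Sigma^p_{#1}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}

\title{Approximate Minimization for Circuits of Unbounded Fan-In}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Finding a smallest circuit equivalent to a given one is a basic problem at the second level of the polynomial hierarchy. We ask how well the minimum number of gates can be approximated with the help of an \NP\ oracle. For threshold circuits we obtain the optimal exponent: It is $\SigPH2$-hard to tell whether a circuit with $N$ gates can be reduced to $N^\eps$ gates or needs $N/(2\log N)$ gates, at any depth and with arbitrary real weights. For AND/OR/NOT circuits of unbounded fan-in, we prove $\SigPH2$-hardness of approximation within $N^{1/2-\eps}$. The same holds for monotone circuits, where we give a matching algorithm with ratio $O(\sqrt N)$. Finally, minimizing the number of clauses in a CNF encoding with auxiliary variables is $\SigPH3$-complete, and $\SigPH3$-hard to approximate within $N^{1/2-\eps}$. All reductions are deterministic and many-one.
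\end{abstract}

\section{Introduction}

Minimization of Boolean expressions is one of the problems that led to the polynomial hierarchy~\cite{MS72}. Hemaspaandra and Schnoor~\cite{HS11} studied it for formulas, circuits, and generalized CNFs, with the number of gates or clauses among their size measures. They asked whether their hard cases are $\SigPH2$-complete. Such completeness results are now known for the standard representations. Umans settled DNFs~\cite{Uma01}. Buchfuhrer and Umans treated general formulas under Turing reductions~\cite{BU11}, and a many-one reduction appears in~\cite{Jaa26}. Very recently, Gajulapalli showed that it is $\SigPH2$-complete to decide whether one gate can be saved in a circuit of fan-in two~\cite{Gaj26}.

Hardness of saving the last gate does not say whether a circuit that is far too large can be improved. Here one should allow an \NP\ oracle, since even checking a proposed answer requires an equivalence test. The oracle is of real use: By a result of Bshouty, Cleve, Gavald\`a, Kannan, and Tamon~\cite{BCGKT96}, it lets a randomized algorithm come within a factor $O(n)$ of the optimum for circuits with $n$ variables. To rule out algorithms of this kind, one needs $\SigPH2$-hardness of approximation. Umans proved such results for DNFs and for covering problems by means of dispersers~\cite{Uma99}; see also~\cite{TUZ07,DU09}. We know of no earlier $\SigPH2$-hardness with a polynomial factor for circuits of unrestricted depth and fan-out.

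We prove such results for three representations. In each case, $N$ is the size of the given object and $\opt$ is the minimum size of an equivalent one.
\begin{itemize}
\item \emph{Threshold circuits} consist of gates that compare a weighted sum with a threshold. Their size is the number of gates.
\item \emph{AND/OR circuits} have gates of unbounded fan-in, and either have free negations or are monotone. Again we count gates.
\item \emph{CNF encodings} are CNFs with existentially quantified auxiliary variables. Their size is the number of clauses.
\end{itemize}

The results are as follows, for every fixed $\eps>0$.
\begin{enumerate}
\item Minimization of threshold circuits is $\SigPH2$-hard to approximate within $N^{1-\eps}$. Since returning the input achieves ratio $N$, the exponent is optimal. Unless the hierarchy collapses, an \NP\ oracle does not even yield a circuit of size polynomial in $\opt$.
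\item For AND/OR circuits, it is $\SigPH2$-hard to distinguish $\opt\le s$ from $\opt>s^{2-\eps}$, and to approximate within $N^{1/2-\eps}$. For monotone circuits, we show how to find a circuit of size $O(\opt^2)$ with an \NP\ oracle, so both exponents are optimal in that case.
\item Minimization of CNF encodings is $\SigPH3$-complete, with the same gap as for AND/OR circuits. A related problem, in which the minimized formula may not use auxiliary variables, was studied by Liberatore~\cite{Lib20}.
\end{enumerate}

The reductions share one idea. We construct a function that has many cheap ways of reading a hidden bit. An input can block some of these ways, but only if it also refutes every existential witness whose ways are all blocked. A true witness cannot be refuted, so it provides a small circuit. If there is no witness, every small set of ways can be blocked, and we show that this defeats \emph{every} small circuit. Representing witnesses by neighborhoods in an expanding graph is Umans's idea~\cite{Uma99}. The new parts are the functions and their analysis against circuits of arbitrary structure.

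Our results do not cover circuits of fan-in two, and there is an obstacle in that case. Such a circuit with $s$ gates depends on at most $s+1$ variables, and an \NP\ oracle can count relevant variables. A reduction with an unbounded gap would therefore need lower bounds that are superlinear in the number of variables, and none are known for explicit functions. With unbounded fan-in, $\opt$ can lie far below the number of variables, and this is the range in which we work.

\section{Minimization for Threshold Circuits}

We write $[n]=\{1,\dots,n\}$, and $[P]$ for the truth value of a statement $P$. Logarithms are to base $2$. A \emph{circuit} is a sequence of gates, each reading variables and earlier gates; the last gate is the output. Its \emph{size} is the number of gates. In a \emph{threshold circuit}, every gate has the form $[a_1u_1+\dots+a_ru_r\ge\theta]$. Circuits given as input have integer weights written in binary, while our lower bound allows real weights. A \emph{binary circuit} has arbitrary two-input gates and may have several outputs. Its \emph{nodes} are its variables and gates. We use binary circuits only as a tool.

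For a class $\mathcal C$ of circuits, we consider the following problem.

\medskip
\begin{tabular}{ll}
\textit{Problem:} & $\mathsf{MIN}(\mathcal C)$\\
\textit{Input:} & A circuit $C\in\mathcal C$ and a number $s$\\
\textit{Question:} & Is $C$ equivalent to a member of $\mathcal C$ of size at most $s$?
\end{tabular}
\medskip

An \emph{oracle algorithm} is a randomized polynomial-time algorithm with an \NP\ oracle. It has \emph{ratio} $r(N)$ if, with probability at least $2/3$, it outputs a number between $\opt$ and $r(N)\cdot\opt$. If an oracle algorithm solves a $\SigPH2$-hard problem, then $\SigPH2\subseteq\mathrm P^{\NP}/\mathrm{poly}$, and the polynomial hierarchy collapses by the relativized Karp--Lipton theorem~\cite{KL80}.

We reduce from the following $\SigPH2$-complete problem. An instance is a binary circuit $\varphi(w,v)$ with $w,v\in\bits^m$ and at most $m$ gates. It is \emph{positive} if $\exists w\,\forall v\ \varphi(w,v)=1$, and \emph{negative} otherwise. By adding dummy variables, we may assume that $m$ exceeds any given constant.

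\subsection{Certified Sets}

We need the expanders of Guruswami, Umans, and Vadhan, with error parameter $1/2$.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
Fix $\alpha>0$. For all $m\ge2$ and $2\le K\le2^m$, there is a bipartite graph with left side $\bits^m$, left degree $\Delta\le m^{O(1)}$, and at most $\Delta^2K^{1+\alpha}$ right vertices, in which any $K$ left vertices have at least $\Delta K/2$ neighbors. The neighbors of a left vertex can be computed in time $m^{O(1)}$.
\end{theorem}

The next lemma adds a fast decoder. Decoding one prefix at a time is a familiar device in group testing; compare the recursive constructions in~\cite{NPR11}.

\begin{lemma}\label{lem:code}
For every $0<\alpha\le1$ there is an integer $c\ge1$ with the following property. For all $m\ge2$ and $2\le K\le2^m$, there are a number $M$ with $K\le M\le m^cK^{1+\alpha}$ and sets $E(w)\subseteq[M]$, for $w\in\bits^m$, such that:
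\begin{enumerate}
\item $|E(w)|\le m^c$, and $E(w)$ is computable in time $m^{O(1)}$.
\item If $T\subseteq[M]$ and $|T|<K$, then $\List(T)=\{w\mid E(w)\subseteq T\}$ has fewer than $K$ elements.
\item A binary circuit of size at most $m^cK^{1+\alpha}$, constructible in time polynomial in $m$ and $K$, computes $\List(T)$ in sorted order from the characteristic vector of any such $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the graph of Theorem~\ref{thm:guv}, duplicate every right vertex, and call the resulting right side $[M]$. Any $K$ left vertices now have at least $K$ neighbors, and in particular $M\ge K$. For a string $u$ of length at most $m$, let $\Gamma(u)$ be the neighborhood of $u$ padded with zeros to length $m$. Let $E(w)$ be the union of $\Gamma(u)$ over all nonempty prefixes $u$ of $w$. This gives the first claim.

Let $|T|<K$. Let $P_j$ be the set of strings of length $j$ all of whose nonempty prefixes $u$ satisfy $\Gamma(u)\subseteq T$. By expansion, $|P_j|<K$. Since $P_m=\List(T)$, the second claim follows.

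To obtain $P_{j+1}$, write down the fewer than $2K$ one-bit extensions of members of $P_j$, together with their neighbors. Sort the neighbors, compare them with $T$ in one pass, and sort the answers back. A multitape Turing machine performs all $m$ stages in time $(K+M)m^{O(1)}$. Time $\tau$ on such a machine is simulated by an efficiently constructible circuit of size $O(\tau\log\tau)$~\cite{PF79}, which proves the third claim.
\end{proof}

\paragraph{Definition}
A sequence $\vec v=(v_1,\dots,v_K)$ of $m$-bit strings is a \emph{certificate} for $T\subseteq[M]$ if $|T|<K$ and $\varphi(w_j,v_j)=0$ for all $j\le|\List(T)|$, where $w_j$ is the $j$-th element of $\List(T)$.
\medskip

By Lemma~\ref{lem:code}, certificates can be checked by a binary circuit of size $m^{O(1)}K^{1+\alpha}$. The following lemma holds for any predicate $\varphi$, whatever its complexity.

\begin{lemma}\label{lem:cert}
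If $\varphi$ is positive, there is a set $R\subseteq[M]$ with $|R|\le m^c$ that is contained in no set having a certificate. If $\varphi$ is negative, every $T\subseteq[M]$ with $|T|<K$ has a certificate.
\end{lemma}

\begin{proof}
If $\varphi(w,v)=1$ for all $v$, take $R=E(w)$. Every $T\supseteq R$ has $w\in\List(T)$ and hence has no certificate. If $\varphi$ is negative, a suitable $v_j$ exists for every $w_j$.
\end{proof}

\subsection{Hardness Results}

The lower bound has to handle weights of unlimited precision. The following lemma does so by fixing all comparisons between subset sums on a large product set. It is a one-dimensional relative of the same-type lemma~\cite{BV98}. Signs take the three values $-$, $0$, and $+$.

\begin{lemma}\label{lem:box}
Let $\Lambda_1,\dots,\Lambda_L$ be nonempty finite sets whose sizes are divisible by $8^L$, and let $\omega_l\colon\Lambda_l\to\mathbb R$. There are subsets $\Lambda_l'\subseteq\Lambda_l$ with $|\Lambda_l'|=8^{-L}|\Lambda_l|$ such that, for each $\delta\in\{-1,0,1\}^L$, the sign of $\sum_l\delta_l\,\omega_l(\lambda_l)$ is constant on $\Lambda_1'\times\dots\times\Lambda_L'$.
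\end{lemma}

\begin{proof}
Let $Q=8^L$. Sort each $\Lambda_l$ by $\omega_l$ and cut it into $Q$ consecutive blocks of equal size. A choice of one block for each $l$ is a \emph{box}.

Fix $\delta$. Number the blocks of $\Lambda_l$ in increasing order if $\delta_l\ge0$, and in decreasing order otherwise. Every value of the sum on the box $(a_1,\dots,a_L)$ is then at most every value on the box $(a_1+1,\dots,a_L+1)$. So the sign never decreases along a diagonal, and each diagonal contains at most two boxes on which it is not constant. Every diagonal starts at a box with some $a_l=1$, so there are at most $LQ^{L-1}$ diagonals.

Thus each $\delta$ excludes at most a fraction $2L/Q$ of the boxes. Since $2L\cdot3^L<8^L$, some box remains.
\end{proof}

We also use concentration of measure on the cube.

\begin{lemma}\label{lem:conc}
Let $\Lambda\subseteq\bits^M$ have density at least $\exp(-a)$, where $a>0$. A uniformly random point has Hamming distance more than $\sqrt{2aM}$ from $\Lambda$ with probability at most $\exp(-a)$.
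\end{lemma}

\begin{proof}
The distance changes by at most one when a bit is flipped. By McDiarmid's inequality~\cite{McD89}, it deviates from its mean $\mu$ by at least $\beta$ in a given direction with probability at most $\exp(-2\beta^2/M)$. The lower tail with $\beta=\mu$ gives $\mu\le\sqrt{aM/2}$. Now use the upper tail with $\beta=\sqrt{aM/2}$.
\end{proof}

We come to the main theorem. The function in its proof selects one of $L$ bits. Every bit carries a long label, and the label of the selected bit is almost the complement of each of the other labels.

\begin{theorem}\label{thm:threshold}
For every $\eps>0$, one can transform $\varphi$ in polynomial time into a threshold circuit $C$ of depth two, with $N\ge m$ gates, such that:
\begin{enumerate}
\item If $\varphi$ is positive, then $C$ is equivalent to a threshold circuit of depth two with at most $N^\eps$ gates.
\item If $\varphi$ is negative, then every threshold circuit equivalent to $C$ has at least $N/(2\log N)$ gates.
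\end{enumerate}
\end{theorem}

\begin{proof}
Let $c$ be the constant of Lemma~\ref{lem:code} for $\alpha=1/2$. Fix an integer $d\ge\max\{c,(c+1)/\eps\}$, and put $L=m^d$ and $K=L^{12}$. For large $m$ we have $K\le2^m$, and the lemma gives
\[
L^{12}\le M\le m^cL^{18}\le L^{19}.
\]

\emph{The function.}
A \emph{control string} $y$ consists of labels $\lambda_1,\dots,\lambda_L\in\bits^M$, a target $t$ written in binary, and a sequence $\vec v$. If $t\in[L]$, its set of \emph{blocked} coordinates is
\[
B(y)=\{i\in[M]\mid\lambda_{l,i}=\lambda_{t,i}\text{ for some }l\ne t\}.
\]
We call $y$ \emph{valid} if $t\in[L]$ and $\vec v$ is a certificate for $B(y)$.

Construct a binary circuit $D$ of polynomial size with inputs $y$ and $z\in\bits^L$. One part of $D$ reads only $y$. It computes $[y\text{ is valid}]$ and the bits
\[
\tau_l=[t=l],\qquad \sigma_{i,b}=[\,i\notin B(y)\text{ and }\lambda_{t,i}=b\,]
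\]
for $l\in[L]$, $i\in[M]$, and $b\in\bits$. The only other gates are $\gamma^{l,i}=z_l\wedge\lambda_{l,i}$, for $l\in[L]$ and $i\in[M]$.

The circuit $C$ has one variable for each node of $D$, which we denote by the name of that node. For each gate $u=h(u',u'')$ it has four more variables $u_{00},u_{01},u_{10},u_{11}$. Consider the linear equations
\[
\sum_{a,b}u_{ab}=1,\quad u_{10}+u_{11}=u',\quad u_{01}+u_{11}=u'',\quad \sum_{h(a,b)=1}u_{ab}=u
\]
for all gates, together with the equation saying that the validity node equals $1$. Over $\bits$, they force $u_{ab}=[u'=a\text{ and }u''=b]$ and $u=h(u',u'')$. So there is exactly one solution $X(z,y)$ for each $z$ and each valid $y$, and there are no other solutions. Define $f(X(z,y))=z_t$, and let $f$ be $0$ on all other assignments.

\begin{fact}\label{fact:guard}
If $G_1,\dots,G_r$ are threshold functions of the variables, then the function $[\text{all equations hold}]\wedge(G_1\vee\dots\vee G_r)$ has a threshold circuit of depth two with $r+3$ gates.
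\end{fact}

\begin{proof}
We merge the equations in the usual way (see, e.g., \cite{HP10}). Let $\xi_j$ be the difference of the two sides of the $j$-th equation. It is an integer with $|\xi_j|\le4$. Hence $\sum_j5^j\xi_j=0$ if and only if all $\xi_j$ vanish, as one sees by considering the first nonzero term. Let $H_1$ and $H_2$ test whether this sum is at least $0$ and at most $0$, respectively. The output gate is $[(r+1)(H_1+H_2)+\sum_jG_j\ge2r+3]$.
\end{proof}

Let $C$ be the circuit of Fact~\ref{fact:guard} for $G_l=\tau_l\wedge z_l$, $l\in[L]$. It computes $f$, has $N=L+3$ gates, and can be written down in polynomial time.

\emph{Positive instances.}
Take $R$ from Lemma~\ref{lem:cert}. For $i\in R$ and $b\in\bits$, let
\[
G_{i,b}=\Bigl[L\,\sigma_{i,b}+\sum_{l}\gamma^{l,i}_{1b}\ge L+1\Bigr].
\]
On $X(z,y)$, this gate is true if and only if $\sigma_{i,b}=1$ and some $l$ has $z_l=1$ and $\lambda_{l,i}=b$. If $\sigma_{i,b}=1$, then $t$ is the only index $l$ with $\lambda_{l,i}=b$. Hence $G_{i,b}=\sigma_{i,b}\wedge z_t$. Since $y$ is valid, $R\not\subseteq B(y)$, so some $\sigma_{i,b}$ with $i\in R$ equals $1$. The disjunction of the $G_{i,b}$ is therefore $z_t$. Fact~\ref{fact:guard} gives a circuit for $f$ with at most $2m^c+3\le m^{c+1}\le N^\eps$ gates.

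\emph{Negative instances.}
Consider any threshold circuit for $f$, with $g$ gates. We show that $g\ge L/\log(L+1)$, which is at least $N/(2\log N)$. We may assume $g\le L$.

Each coordinate of $X(z,y)$ is a function of $y$ alone, or of a single pair $(z_l,\lambda_l)$. So the total contribution of the variables to the weighted sum of gate $j$ has the form
\begin{equation}\label{eq:form}
\kappa_j(y)+\sum_{l=1}^Lz_l\,\omega_{j,l}(\lambda_l)
\end{equation}
with real-valued functions $\kappa_j$ and $\omega_{j,l}$, the latter defined on all of $\bits^M$. In particular, the target and the certificate affect only $\kappa_j$.

Start with $\Lambda_l=\bits^M$ for all $l$, and apply Lemma~\ref{lem:box} successively for $j=1,\dots,g$ to the functions $\omega_{j,1},\dots,\omega_{j,L}$. The divisibility condition holds at every step, since $3Lg\le M$. The final sets $\Lambda_l$ have density at least $2^{-3L^2}\ge\exp(-3L^2)$. For each $j$, the relation
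\[
z\preceq_jz'\iff\sum_l(z_l'-z_l)\,\omega_{j,l}(\lambda_l)\ge0
\]
is the \emph{same} total preorder on $\bits^L$ for every choice of labels $\lambda_l\in\Lambda_l$.

\begin{fact}\label{fact:targets}
For every $t\in[L]$, there is a valid control string $y^t$ with target $t$ whose labels satisfy $\lambda_l\in\Lambda_l$ for all $l$.
\end{fact}

\begin{proof}
Let $\rho=L\sqrt{6M}$. Choose $p\in\bits^M$ uniformly, so that its complement $\overline p$ is uniform as well. We apply Lemma~\ref{lem:conc} with $a=3L^2$. Since $L\exp(-3L^2)<1$, there is a $p$ such that $\overline p$ is within distance $\rho$ of some $\lambda_t\in\Lambda_t$, and $p$ is within distance $\rho$ of some $\lambda_l\in\Lambda_l$ for every $l\ne t$.

A coordinate can be blocked only if $\lambda_t$ differs there from $\overline p$, or some other label differs there from $p$. So the number of blocked coordinates is at most
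\[
L\rho\le\sqrt6\,L^{11.5}<K.
\]
Since $\varphi$ is negative, Lemma~\ref{lem:cert} supplies a certificate.
\end{proof}

We finish by counting, as in the VC-dimension bound of~\cite{BH89}. Call $z$ and $z'$ \emph{$j$-equivalent} if, for every $t\in[L]$, the first $j$ gates have the same values on $X(z,y^t)$ and on $X(z',y^t)$.

Fix a class of $(j-1)$-equivalence. For each $t$, the contribution of earlier gates to gate $j$ on $X(z,y^t)$ is constant on this class. By~\eqref{eq:form}, the set of those $z$ in the class for which gate $j$ is true on $X(z,y^t)$ is upward closed under $\preceq_j$ within the class. These $L$ sets refer to the same total preorder, so they form a chain. They therefore split the class into at most $L+1$ parts.

It follows that $g$-equivalence has at most $(L+1)^g$ classes. But the last gate has the value $z_t$ on $X(z,y^t)$, so every class is a single point. Hence $2^L\le(L+1)^g$, as claimed.
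\end{proof}

\subsection{Classification Theorem}

A threshold function of $r$ Boolean arguments has integer weights with $O(r\log r)$ bits~\cite{MTT61}. So a smaller threshold circuit can be guessed in polynomial time and then tested for equivalence. Together with Theorem~\ref{thm:threshold}, applied with a sufficiently small $\eps$, this gives the following.

\begin{corollary}
Minimization of threshold circuits is $\SigPH2$-complete. Unless the polynomial hierarchy collapses, no oracle algorithm has ratio $N^{1-\eps}$ for any $\eps>0$, and none outputs an upper bound on $\opt$ that is polynomial in $\opt$. The same statements hold for threshold circuits of depth at most $d$, for every fixed $d\ge2$.
\end{corollary}

\section{Minimization for AND/OR Circuits and CNF Encodings}

In an \emph{AND/OR circuit}, every gate is a conjunction or disjunction of any number of variables and earlier gates, each of which may be negated at no cost. Gates without arguments are constants. The circuit is \emph{monotone} if it uses no negations. A \emph{CNF encoding} of a function $f(x)$ is a CNF $\psi(x,z)$ with $f(x)\equiv\exists z\,\psi(x,z)$. Two encodings are equivalent if they encode the same function. Their minimization problem is defined as for circuits, with clauses in place of gates.

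\subsection{Approximable Cases: An Algorithm for Monotone Circuits}

We adapt the halving method of~\cite{BCGKT96}. In its usual form, it combines a number of hypotheses that grows with the number of variables. For monotone circuits we can remove this dependence.

\begin{theorem}\label{thm:alg}
There is an oracle algorithm that, given a monotone circuit with $N$ gates, outputs an equivalent monotone circuit with at most $N$ gates. With probability at least $2/3$, the output has $O(\opt^2)$ gates. In particular, the algorithm has ratio $O(\sqrt N)$.
\end{theorem}

\begin{proof}
Let the input compute $f\colon\bits^n\to\bits$. For each $s\le N$, we start with $Z=\emptyset$ and repeat the following steps.
\begin{enumerate}
\item Let $\mathcal H$ be the set of monotone circuits with $s$ gates that agree with $f$ on $Z$. Stop if it is empty.
\item Draw $2s+1$ independent uniform members of $\mathcal H$, and let $h$ be their majority.
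\item If $h\equiv f$, record $h$ and stop. Otherwise find $x$ with $h(x)\ne f(x)$.
\item If $f(x)=1$, lower $x$ to a minimal true point of $f$. If $f(x)=0$, raise $x$ to a maximal false point. Add the resulting point to $Z$.
\end{enumerate}
Members of $\mathcal H$ are described by at most $\ell=s(n+s+1)$ bits. Put $\eta=1/(8(n+s))$. We allow $8(\ell/\eta+1)$ rounds for each $s$. At the end, we output the smallest among the recorded circuits and the input.

Steps 1 and 3 use the oracle directly. Step 2 is possible because witnesses of an \NP\ relation can be generated exactly uniformly by an oracle algorithm, which reports failure with exponentially small probability~\cite{BGP00}. The majority of $2s+1$ bits has a monotone circuit with $O(s^2)$ gates, obtained by computing for all $i,j$ whether at least $j$ of the first $i$ bits are true. So $h$ has $O(s^2)$ gates. It remains to show that the run with $s=\opt$ is likely to record a circuit.

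Call the minimal true points and maximal false points of $f$ \emph{extremal}. We claim that there are at most $2(n+s)^s$ of them. Take an optimal circuit and a minimal true point $x$. At each nonempty OR gate, keep just one argument, choosing one that is true at $x$ whenever possible. The resulting circuit computes a conjunction of variables that is true at $x$ and implies $f$. By minimality, this conjunction determines $x$. There are at most $(n+s)^s$ ways to make the choices, and the argument for false points is dual.

Since $h$ is monotone, the extremal point added in Step 4 is still an error of $h$. Call a point \emph{light} if less than a fraction $\eta$ of $\mathcal H$ errs on it. The probability that $h$ errs on some light extremal point is at most
\[
2(n+s)^s\binom{2s+1}{s+1}\eta^{s+1}\le2\eta\,\bigl(4\eta(n+s)\bigr)^s\le\frac12.
\]
So with probability at least $1/2$, a round either records a circuit or removes at least a fraction $\eta$ of $\mathcal H$. The latter happens at most $\ell/\eta$ times, because an optimal circuit always stays in $\mathcal H$. The expected number of rounds is thus at most $2(\ell/\eta+1)$. By Markov's inequality, the limit is exceeded with probability at most $1/4$. Including failures of the sampler, the error probability is below $1/3$.

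Finally, $\min\{N,O(\opt^2)\}\le O(\sqrt N)\cdot\opt$.
\end{proof}

\subsection{Hardness Results}

Fact~\ref{fact:guard} is not available for AND/OR gates, so we now have to pay for checking the certificate. This is where the nearly linear size bound of Lemma~\ref{lem:code} is needed. The lower bound is a version of the quadratic bound for nonadaptive group testing~\cite{DR82,Fur96}. For $A\subseteq U$, let $1_A$ be the characteristic vector of $A$.

\begin{lemma}\label{lem:tests}
Let $k\ge1$ and $|U|\ge k^2+2k$. For any family of at most $k^2$ clauses over the variables $x_u$, $u\in U$, there are $A\subseteq U$ with $|A|\le2k$ and $e\in U\setminus A$ such that each clause has the same value on $1_A$ and on $1_{A\cup\{e\}}$.
\end{lemma}

\begin{proof}
As long as some nonconstant clause contains a negated variable or consists of a single variable, fix that variable to $0$ and simplify. Every step makes another clause constant, so a set $U'$ of at least $2k$ elements remains. Each remaining nonconstant clause is the disjunction of the variables in a subset of $U'$ with at least two elements. We call these subsets \emph{tests}.

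Choose $a_1,\dots,a_k,e$ independently and uniformly from $U'$. A test of density $p$ contains $e$ and none of the $a_i$ with probability $p(1-p)^k\le p\exp(-pk)\le1/(2k)$. The expected number of such tests is at most $k/2$, so the probability that there are more than $k$ is less than $1/2$. The probability that $e$ is one of the $a_i$ is at most $1/2$. Fix a choice for which neither event occurs.

Let $A$ consist of the $a_i$ and one element other than $e$ from each of these at most $k$ tests. Every test that contains $e$ now meets $A$, which proves the lemma.
\end{proof}

\subsubsection{AND/OR Circuits}

\begin{theorem}\label{thm:andor}
For every rational $0<\eps<1$, one can transform $\varphi$ in polynomial time into a number $s\ge m$ and a monotone circuit $C$ of depth at most four with at most $s^2$ gates, such that:
\begin{enumerate}
\item If $\varphi$ is positive, then $C$ is equivalent to a monotone circuit of depth at most four with at most $s$ gates.
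\item If $\varphi$ is negative, then every AND/OR circuit equivalent to $C$, of any depth and with negations, has more than $s^{2-\eps}$ gates.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:code} with $\alpha=\eps/4$ and $K=3km^c$, where $k=m^d$ and the constant $d$ is chosen below. Let $q$ be a prime with $M<q\le2M$, and let $U=\mathbb F_q^2$. For large $m$, we can write the elements of $U$ as $m$-bit strings, so that $E(u)$ is defined for $u\in U$. For $a\in[M]\subseteq\mathbb F_q$, put $\pi_a(u)=u_1+au_2$. Two distinct points agree under at most one $\pi_a$.

\emph{The function.}
A control string is now a triple $y=(T,e,\vec v)$, where $T\subseteq[M]$ is given by its characteristic vector. If $|T|<K$ and $e\in U$, let
\begin{align*}
S(y)&=U\cap\List(T),\\
B(y)&=\{a\in[M]\mid\pi_a(u)=\pi_a(e)\text{ for some }u\in S(y)\setminus\{e\}\}.
\end{align*}
Then $|B(y)|\le|S(y)|<K$. We call $y$ \emph{valid} if $|T|<K$, $e\in U$, and $\vec v$ is a certificate for $B(y)$. For $x\in\bits^U$, let $f(x,y)=1$ if $y$ is invalid, and otherwise
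\[
f(x,y)=x_e\vee\bigvee_{u\in U\setminus S(y)}x_u.
\]

Let $X_i$ be the disjunction of all $x_u$ with $i\in E(u)$, and let $Y_{a,b}$ be the disjunction of all $x_u$ with $\pi_a(u)=b$. For $R\subseteq[M]$, define
\begin{align*}
F_R={}&[y\text{ is invalid}]\vee\bigvee_{i\in[M]}\bigl([i\notin T]\wedge X_i\bigr)\\
&\vee\bigvee_{a\in R,\ b\in\mathbb F_q}\bigl([a\notin B(y)]\wedge[\pi_a(e)=b]\wedge Y_{a,b}\bigr).
\end{align*}
For invalid $y$, the conditions involving $B(y)$ and $\pi_a(e)$ may take arbitrary values.

\begin{fact}\label{fact:FR}
If $R\not\subseteq B(y)$ for every valid $y$, then $F_R\equiv f$.
\end{fact}

\begin{proof}
Let $y$ be valid. A point $u$ lies outside $S(y)$ exactly if $E(u)\not\subseteq T$. So the disjunction over $i$ equals $\bigvee_{u\notin S(y)}x_u$. Suppose that it is $0$. For $a\notin B(y)$, the line $\pi_a(u)=\pi_a(e)$ contains no point of $S(y)\setminus\{e\}$, and hence $Y_{a,\pi_a(e)}=x_e$. Since $R$ contains such an $a$, the last disjunction equals $x_e$.
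\end{proof}

The hypothesis always holds for $R=[M]$, since $|B(y)|<K\le M$. If $\varphi$ is positive, it also holds for the set $R$ of Lemma~\ref{lem:cert}.

\emph{The circuit.}
Construct a binary circuit $D$ that computes from $y$ the bit $[y\text{ is invalid}]$, the characteristic vector of $B(y)$, and the binary digits of $\pi_a(e)$ for all $a\in[M]$. To obtain $B(y)$, it decodes $S(y)$, solves one linear equation for each element, and sorts the solutions. As in Lemma~\ref{lem:code}, the number $W$ of nodes of $D$ is at most $m^{O(1)}K^{1+\alpha}$. So there is a constant $c_1$, depending on $\alpha$ but not on $d$, with $W,M\le m^{c_1}k^{1+\alpha}$ for large $m$. Choose $d\ge4(c+c_1+2)/\eps$ and $s=\lfloor k^{1+\eps/2}\rfloor$. For large $m$,
\begin{equation}\label{eq:sizes}
O(W+m^{c+1}M)\le s,\qquad O(W+mM^2)\le s^2,\qquad s^{2-\eps}\le k^2.
\end{equation}

For each node $u$ of $D$, introduce variables $u^0$ and $u^1$, meaning that $u$ has the value $0$ or $1$. Let $\mathrm{Full}=\bigwedge_u(u^0\vee u^1)$. Let $\mathrm{Err}$ be the disjunction of all terms $u^0\wedge u^1$ and, for each gate $u=h(u_1,u_2)$ and all $a,b\in\bits$, of the terms $u_1^a\wedge u_2^b\wedge u^{1-h(a,b)}$. Each bracketed condition in $F_R$ prescribes the values of some nodes of $D$. Replace it by the conjunction of the corresponding new variables, and call the result $\widehat F_R$. Put
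\[
C_R=\mathrm{Full}\wedge(\mathrm{Err}\vee\widehat F_R).
\]
After merging adjacent gates of the same type, this is a monotone circuit of depth at most four with $O(W+M+|R|M)$ gates.

If $\mathrm{Full}=1$ and $\mathrm{Err}=0$, the new variables describe the computation of $D$ on some $y$, and $C_R$ has the value $F_R(x,y)$. On all other assignments, the value of $C_R$ does not depend on $R$. The reduction outputs $s$ and $C=C_{[M]}$. By~\eqref{eq:sizes}, $C$ has at most $s^2$ gates.

\emph{Positive instances.}
For the set $R$ of Lemma~\ref{lem:cert}, Fact~\ref{fact:FR} gives $C_R\equiv C$. By~\eqref{eq:sizes}, $C_R$ has at most $s$ gates.

\emph{Negative instances.}
Suppose that $C$ has an equivalent circuit with at most $k^2$ gates. The $x$-literals that enter an OR gate directly form a clause. Those that enter an AND gate form the negation of a clause. Once all other variables are fixed, the values of these clauses determine the values of all gates.

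Since $|U|\ge K^2\ge k^2+2k$, Lemma~\ref{lem:tests} provides $A$ and $e$ for these clauses. Let $T=\bigcup_{u\in A}E(u)$, so that $|T|\le2km^c<K$. By Lemma~\ref{lem:cert}, there is a $\vec v$ for which $y=(T,e,\vec v)$ is valid. As $A\subseteq S(y)$ and $e\notin A$, we have
\begin{equation}\label{eq:pair}
f(1_A,y)=0\qquad\text{and}\qquad f(1_{A\cup\{e\}},y)=1.
\end{equation}
Set the variables $u^0,u^1$ according to the computation of $D$ on $y$. Then $C$ distinguishes $1_A$ from $1_{A\cup\{e\}}$ and the supposed circuit does not, a contradiction. Hence more than $k^2\ge s^{2-\eps}$ gates are needed.
\end{proof}

Since $C$ and $C_R$ are monotone, the theorem also holds if negations are counted as gates.

\subsubsection{CNF Encodings}

Auxiliary variables can be used to show that a certificate is wrong. This moves the same construction one level up.

\begin{theorem}\label{thm:cnf}
Let $0<\eps<1$ be rational. Given $s$ and a CNF encoding with at most $s^2$ clauses, it is $\SigPH3$-hard to distinguish $\opt\le s$ from $\opt>s^{2-\eps}$.
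\end{theorem}

\begin{proof}
We reduce from deciding whether $\exists w\,\forall v\,\exists z\ \chi(w,v,z)=1$, where all three strings have length $m$ and $\chi$ is a binary circuit with at most $m$ gates. Define certificates, validity, $f$, and $F_R$ as in the previous proof, using the predicate $\varphi(w,v)=\exists z\,\chi(w,v,z)$. Lemma~\ref{lem:cert} and Fact~\ref{fact:FR} still apply.

Give $D$ additional inputs $z_1,\dots,z_K$. Let its invalidity node be $1$ exactly if $|T|\ge K$, or $e\notin U$, or $\chi(w_j,v_j,z_j)=1$ for some $j$, where $w_j$ is the $j$-th element of $\List(B(y))$. Then $y$ is invalid if and only if some choice of the $z_j$ makes this node true. The other outputs of $D$ do not depend on the $z_j$. The bound on $W$ has the same form as before, so we can choose the parameters to satisfy~\eqref{eq:sizes}.

We encode $F_R(x,y)$ as follows. The auxiliary variables are the bits of the $z_j$, the gates of $D$, and one variable for each conjunction in $F_R$. We use three kinds of clauses:
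\begin{itemize}
\item At most four clauses per gate say that $D$ is evaluated correctly.
\item The variable of each conjunction implies each of its $O(m)$ conjuncts. Every conjunct is a literal, an $X_i$, or a $Y_{a,b}$, so each implication is one clause.
\item One clause says that the invalidity node or the variable of some conjunction is true.
\end{itemize}
This gives $O(W+M+m|R|M)$ clauses. The reduction outputs the encoding for $R=[M]$, which has at most $s^2$ clauses. For a positive instance, the set $R$ of Lemma~\ref{lem:cert} gives an equivalent encoding with at most $s$ clauses.

For a negative instance, suppose that $f$ has an encoding with at most $k^2$ clauses. Apply Lemma~\ref{lem:tests} to the subclauses formed by their $x$-literals. For every $y$ and every assignment to the auxiliary variables, the CNF has the same value on $1_A$ and on $1_{A\cup\{e\}}$. Choosing $y$ as before contradicts~\eqref{eq:pair}.
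\end{proof}

\subsection{Classification Theorem}

Minimization of AND/OR circuits is clearly in $\SigPH2$. For encodings, we use that a function whose minimum is $s\ge1$ clauses has an encoding with $s$ clauses and fewer than $s$ auxiliary variables~\cite[Proposition~30]{KPS26}. A minimum encoding can thus be guessed in polynomial time. Equivalence of encodings is in $\Pi^p_2$, so their minimization is in $\SigPH3$. Finally, $N\le s^2$ in Theorems~\ref{thm:andor} and~\ref{thm:cnf}, so the gap $s^{1-\eps}$ is at least $N^{1/2-\eps}$. We obtain the following.

\begin{theorem}
Let $0<\eps<1/2$.
\begin{enumerate}
\item Minimization of AND/OR circuits is $\SigPH2$-complete, and $\SigPH2$-hard to approximate within $N^{1/2-\eps}$.
\item The same holds for monotone circuits, where an oracle algorithm achieves ratio $O(\sqrt N)$.
\item Minimization of CNF encodings is $\SigPH3$-complete, and $\SigPH3$-hard to approximate within $N^{1/2-\eps}$.
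\end{enumerate}
\end{theorem}

\section{Conclusion and Open Questions}

Assuming that the polynomial hierarchy does not collapse, the best exponent of the approximation ratio achievable with an \NP\ oracle is $1$ for threshold circuits and $1/2$ for monotone circuits of unbounded fan-in.

For AND/OR circuits with negations, we only know that the exponent lies between $1/2$ and $1$. The algorithm of Theorem~\ref{thm:alg} does not carry over, because a counterexample can no longer be moved to an extremal point. It is also open whether Theorem~\ref{thm:threshold} holds for polynomially bounded weights, since Fact~\ref{fact:guard} uses exponentially large ones. Finally, one would like to know whether polynomial hardness of approximation for fan-in two follows from a standard assumption on circuit lower bounds.

\end{document}
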